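\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Born--Infeld equations for forms]{Entire and singular solutions to Born--Infeld equations for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nonconstant entire solutions to the Born--Infeld equations for $k$-forms on $\mathbb R^n$ whenever $2\le k\le n-2$. Together with the classical theorems on minimal and maximal hypersurfaces, this decides the Bernstein problem for these equations in every degree and dimension. For the equation of minimal surface type with $2\le k\le n-1$, we also show that weak solutions gain no integrability beyond $L^1$, and that the interior gradient estimate fails.
\end{abstract}
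\maketitle

\section{Introduction}

This paper is concerned with \emph{entire} and \emph{singular} solutions to the Born--Infeld equation for a $k$-form $F$ on $\mathbb R^n$,
\begin{equation}\label{plus}
dF=0,\qquad d*\frac{F}{\sqrt{1+|F|^2}}=0,
\end{equation}
and to its companion for a form $G$ with $|G|<1$,
\begin{equation}\label{minus}
dG=0,\qquad d*\frac{G}{\sqrt{1-|G|^2}}=0 .
\end{equation}
The norm is the one for which the forms $dx_{i_1}\wedge\dots\wedge dx_{i_k}$, $i_1<\dots<i_k$, are orthonormal. With $F=d\omega$, equation \eqref{plus} is the Euler--Lagrange equation of $\int\sqrt{1+|d\omega|^2}$. This energy is convex, so solutions minimize it under compactly supported variations of $\omega$. The substitution
\begin{equation}\label{dual}
G=\frac{*F}{\sqrt{1+|F|^2}},\qquad *F=\frac{G}{\sqrt{1-|G|^2}}
\end{equation}
identifies \eqref{plus} in degree $k$ with \eqref{minus} in degree $n-k$. For $1$-forms, \eqref{plus} is the minimal surface equation and \eqref{minus} is the equation of maximal spacelike hypersurfaces in Minkowski space.

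Yang [Y] proposed these equations in general degree, together with their Bernstein problem: in which degrees and dimensions must every entire solution have constant coefficients? The first case which does not reduce to hypersurfaces is that of $2$-forms on $\mathbb R^4$. The complete answer is as follows.

\begin{theorem}\label{T1}
Let $2\le k\le n-2$. For each $m=2,3,4,\dots$ there is a real analytic solution $F^m$ to \eqref{plus} on $\mathbb R^n$ such that
\[
\lim_{R\to\infty}R^{1-m^2}\sup_{B_R}|F^m|\in(0,\infty).
\]
Consequently, for $1\le k\le n-1$, all smooth entire solutions to \eqref{plus} are constant if and only if
\[
k=n-1,\qquad\text{or}\qquad k=1\ \text{ and }\ n\le7 .
\]
\end{theorem}

By \eqref{dual}, equation \eqref{minus} in degree $1\le j\le n-1$ has the Bernstein property exactly when $j=1$, or $j=n-1$ and $n\le7$. In high dimensions the growth can be made almost linear. Given $k\ge2$ and $\delta>0$, for all large $n$ we obtain nonconstant entire solutions to \eqref{plus} with
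\begin{equation}\label{slow}
|F(x)|\le C(1+|x|)^{1+\delta}.
\end{equation}

The local theory also changes once $k\ge2$. A \emph{weak solution} is a form $F\in L^1$ which satisfies \eqref{plus} in the sense of distributions.

\begin{theorem}\label{T2}
Let $2\le k\le n-1$, and let $\Phi:[0,\infty)\to[0,\infty)$ be continuous with $\Phi(t)/t\to\infty$ as $t\to\infty$. There is a weak solution $F$ to \eqref{plus} in $B_1\subset\mathbb R^n$, analytic away from an $(n-k)$-plane $\Pi$ through the origin, such that
\[
F\in L^1(B_1)\quad\text{but}\quad\int_{B_r}\Phi(\eta|F|)=\infty\quad\text{for all }0<r\le1,\ \eta>0 .
\]
For each $a\in[1,k)$ there is also a weak solution, analytic away from $\Pi$, with $|F|$ comparable to $\operatorname{dist}(\cdot,\Pi)^{-a}$.
\end{theorem}

\begin{theorem}\label{T3}
Let $2\le k\le n-1$. There is a family of smooth solutions $F^\varepsilon=d\omega^\varepsilon$ to \eqref{plus} in $B_1\subset\mathbb R^n$ such that
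\[
\|\omega^\varepsilon\|_{L^\infty(B_1)}+\|F^\varepsilon\|_{L^1(B_1)}\le C
\quad\text{but}\quad|F^\varepsilon(0)|\to\infty\ \text{ as }\varepsilon\to0 .
\]
\end{theorem}

Neither statement holds for $k=1$. In that case the gradient is bounded in terms of the height, by Bombieri--De Giorgi--Miranda [BDM], and $W^{1,1}$ weak solutions are analytic; see [G, Chapter 14]. For vector valued functions with the energy $\int\sqrt{1+|Du|^2}$, bounded generalized minimizers have gradient locally in $L\log L$, by Bildhauer [Bi] and Beck--Schmidt [BeS]. By Theorem \ref{T2}, finite energy alone puts a solution of \eqref{plus} in no Orlicz class smaller than $L^1$.

The two extreme degrees in Theorem \ref{T1} are classical. Entire minimal graphs are planes for $n\le7$, by work of Bernstein, De Giorgi, Almgren and Simons; see [S]. They need not be planes for $n\ge8$, by Bombieri--De Giorgi--Giusti [BDG]. Entire maximal spacelike graphs are planes in all dimensions, by Calabi [C] for $n\le4$ and Cheng--Yau [CY] in general.

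In the intermediate degrees, the results known to us assume a bound at infinity. Sibner--Sibner--Yang [SSY] and Dong--Wei [DW] proved vanishing theorems under conditions on the energy. Bounded entire solutions to \eqref{plus} are constant, by Uhlenbeck's H\"older estimate [U] and scaling. Existence on compact manifolds was studied by Agress [A], who also compares our energy with the determinant form $\int\sqrt{\det(I+F)}$ of the Born--Infeld action. The two differ for $2$-forms when $n\ge4$, and we do not consider the determinant form.

The proofs are elementary and come in two parts. For Theorem \ref{T1} we take $F=du^1\wedge e_1+du^2\wedge e_2$, where $u^1,u^2$ depend on two variables and $e_1,e_2$ are orthonormal constant $(k-1)$-forms in the others. There is room for two such forms precisely when $2\le k\le n-2$. With two components available, $u$ can be taken equivariant, as in the work of Lawson--Osserman [LO] on the minimal surface system. The resulting ordinary differential equations have an invariant strip, which keeps the slope finite at every radius.

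For Theorems \ref{T2} and \ref{T3} we solve the maximal surface equation by the Cauchy--Kowalevskaya theorem near a light ray, where \eqref{dual} degenerates. The technique of solving a dual equation analytically, and returning through a degenerate transformation, was used by Nadirashvili--Vl\u adu\c t [NV] and Wang--Yuan [WY] for special Lagrangian equations. The paper [WY] also shows that higher integrability and gradient estimates fail for the minimal surface system. Zero mean curvature hypersurfaces containing a light ray are known; see Klyachin [K] and Umehara--Yamada [UY]. We need in addition to prescribe how fast the hypersurface becomes lightlike, including rates that are not analytic. Proposition \ref{P2} achieves this by applying the Cauchy--Kowalevskaya theorem at every distance from the ray, with a common time of existence.

Some questions remain. We do not know the least growth of a nonconstant entire solution; for $2$-forms on $\mathbb R^4$ it is at most cubic. For $k=1$, the condition $|F|=o(|x|)$ forces $F$ to be constant, by Ecker--Huisken [EH]. If this extends to forms, then \eqref{slow} shows that the exponent cannot be raised independently of the dimension. We also do not know whether a weak solution with a continuous potential is smooth.

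\section{Equivariant maps: proof of Theorem \ref{T1}}

Throughout the paper we use that, for a form $T$ on $\mathbb R^n$,
\begin{equation}\label{codiff}
d*T=0\quad\Longleftrightarrow\quad\sum_{i=1}^n\iota_{\partial_i}\,\partial_iT=0,
\end{equation}
where $\iota$ is the interior product and $\partial_iT$ is taken coefficient by coefficient.

\begin{proposition}\label{P1}
Let $d\ge2$, $m\ge2$ and $\mu=m(m+d-2)$. Let $H$ be the space of real spherical harmonics of degree $m$ on $S^{d-1}$, with the $L^2$ inner product. There is a real analytic map $u:\mathbb R^d\to H$ satisfying
\begin{equation}\label{vec}
\dv\frac{Du}{\sqrt{1+|Du|^2}}=0
\end{equation}
such that $|Du|$ depends only on $|x|$, and
\[
\lim_{|x|\to\infty}|x|^{-\gamma}|Du(x)|\in(0,\infty),\qquad\gamma=\frac{\mu}{d-1}-1 .
\]
\end{proposition}

\begin{proof}
Step 1. We first find a solution in the unit ball. The group $O(d)$ acts orthogonally on $H$. For $\theta\in S^{d-1}$ let $Y(\theta)\in H$ be the zonal harmonic with pole $\theta$, normalized to have length one and to be positive at $\theta$. It spans the subspace fixed by the stabilizer of $\theta$. Moreover
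\[
Y(A\theta)=A\cdot Y(\theta),\qquad\Delta_{S^{d-1}}Y=-\mu Y,\qquad|\nabla Y|^2=\mu ,
\]
where the last identity follows from $\Delta|Y|^2=0$.

The linearization of \eqref{vec} at $u=0$ is Laplace's equation. By the implicit function theorem in $C^{2,\alpha}(\overline B_1;H)$, for small $s>0$ there is a unique small solution with boundary values $sY$, and
\[
u=s\,r^mY(\theta)+O(s^2)\quad\text{in }C^{2,\alpha}(\overline B_1).
\]
The system is elliptic and analytic, so $u$ is analytic in $B_1$; see [M]. Uniqueness gives $u(Ax)=A\cdot u(x)$ for all $A\in O(d)$. Hence
\[
u=f(r)Y(\theta),\qquad f(1)=s,\qquad f'(1)=ms+O(s^2),
\]
with $f$ real valued.

Step 2. For maps of this form, \eqref{vec} is equivalent on $r>0$ to
\begin{equation}\label{ode}
r^{1-d}\Big(\frac{r^{d-1}f'}{W}\Big)'=\frac{\mu f}{r^2W},\qquad W=\sqrt{1+f'^2+\frac{\mu f^2}{r^2}} .
\end{equation}
Put $\nu=\sqrt\mu$ and $t=\log r$. Define $\xi\in\mathbb R$ and $\beta\in(-\frac\pi2,\frac\pi2)$ by
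\[
\frac{\nu f}{r}=\sinh\xi,\qquad f'=\cosh\xi\,\tan\beta .
\]
Then $W=\cosh\xi/\cos\beta$ and $f'/W=\sin\beta$. Differentiating the definition of $\xi$, and multiplying \eqref{ode} by $r$, we get
\[
\frac{d}{dt}\sinh\xi=\nu\cosh\xi\tan\beta-\sinh\xi,\qquad
\frac{d}{dt}\sin\beta+(d-1)\sin\beta=\nu\tanh\xi\cos\beta .
\]
Thus \eqref{ode} is equivalent to the autonomous system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\dot\xi&=\nu\tan\beta-\tanh\xi,\\
\dot\beta&=\nu\tanh\xi-(d-1)\tan\beta .
\end{aligned}\right.
\end{equation}

Let $\beta_*=\arctan\frac{\nu}{d-1}$ and consider the half strip
\[
\mathcal S=\{\xi>0,\ 0<\beta<\beta_*\}.
\]
For small $s$, the solution of Step 1 lies in $\mathcal S$ at $t=0$. It cannot leave $\mathcal S$. Indeed, $\dot\xi>0$ where $\xi=0<\beta$, and $\dot\beta>0$ where $\beta=0<\xi$. The corner $(0,0)$ is an equilibrium. On the remaining side $\beta=\beta_*$ we have
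\[
\dot\beta=\nu(\tanh\xi-1)<0 .
\]
The right hand side of \eqref{sys} is analytic near $\overline{\mathcal S}$ and bounded on it. So the solution exists and is analytic for all $t\ge0$, and $u$ extends to an analytic solution of \eqref{vec} on $\mathbb R^d$.

Step 3. We determine the growth. For $L=(\nu+d-1)\xi+(\nu+1)\beta$, system \eqref{sys} gives
\[
\dot L=(\mu-d+1)(\tan\beta+\tanh\xi).
\]
Here $\mu\ge2d$, so $L$ increases. Then $L\ge L(0)>0$ bounds $\max(\xi,\beta)$ from below, and therefore $\dot L\ge c>0$. As $\beta$ is bounded, $\xi$ grows at least linearly in $t$. Next,
\[
\frac{d}{dt}(\beta_*-\beta)=\nu(1-\tanh\xi)-(d-1)(\tan\beta_*-\tan\beta)\le2\nu e^{-2\xi}-(\beta_*-\beta).
\]
Hence both $1-\tanh\xi$ and $\beta_*-\beta$ decay exponentially. The first equation of \eqref{sys} now shows that $\dot\xi$ converges exponentially to $\nu\tan\beta_*-1=\gamma$. Thus $\xi-\gamma t$ has a finite limit, and $r^{-\gamma}W=e^{-\gamma t}\cosh\xi/\cos\beta$ has a finite positive limit. Since $\gamma>0$ and $W^2=1+|Du|^2$, the proposition follows.
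\end{proof}

We now prove Theorem \ref{T1}. Write $\mathbb R^n=\mathbb R^d\times\mathbb R^{n-d}$, and let $u^1,\dots,u^N$ be the components of $u$ in an orthonormal basis of $H$. Suppose that
\begin{equation}\label{room}
\binom{n-d}{k-1}\ge N .
\end{equation}
Choose orthonormal constant $(k-1)$-forms $e_1,\dots,e_N$ on $\mathbb R^{n-d}$ and set
\[
F=\sum_{a=1}^Ndu^a\wedge e_a .
\]
Then $dF=0$ and $|F|=|Du|$. The coefficients depend only on $x_1,\dots,x_d$, and $\iota_{\partial_i}e_a=0$ for $i\le d$. Therefore
\[
\sum_{i=1}^n\iota_{\partial_i}\partial_i\frac{F}{\sqrt{1+|F|^2}}
=\sum_{a=1}^N\dv\Big(\frac{Du^a}{\sqrt{1+|Du|^2}}\Big)e_a=0 .
\]
By \eqref{codiff}, $F$ solves \eqref{plus}.

Take $d=2$. Then $N=2$ and $\gamma=m^2-1$, and \eqref{room} holds for $2\le k\le n-2$. This gives the solutions $F^m$.

For $k=1$, entire solutions to \eqref{plus} are the differentials of entire solutions to the minimal surface equation. They are all constant if and only if $n\le7$, by [S] and [BDG]. For $k=n-1$, the form $G$ in \eqref{dual} equals $dv$ for a function $v$ on $\mathbb R^n$ with
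\[
|Dv|<1,\qquad\dv\frac{Dv}{\sqrt{1-|Dv|^2}}=0 .
\]
Every such function is affine by [CY], so $F$ is constant. Theorem \ref{T1} is proved.

To obtain \eqref{slow}, take $m=2$, so that $\gamma=(d+1)/(d-1)$. Fix $d$ with $\gamma\le1+\delta$. For given $k\ge2$, condition \eqref{room} then holds for all large $n$.

\section{Cauchy--Kowalevskaya near a light ray}

This section prepares the constructions in the next two. Fix $k\ge2$ and use coordinates $(x,z)\in\mathbb R^k\times\mathbb R$. We solve the maximal surface equation in the form
\begin{equation}\label{max}
(1-|Du|^2)\Delta u+D^2u(Du,Du)=0 .
\end{equation}
For $0\le\varepsilon\le\frac12$ let
\[
\rho(x)=\sqrt{|x|^2+\varepsilon^2},\qquad\Omega=\{x\in\mathbb R^k:\ |x|<\tfrac12,\ \rho(x)>0\}.
\]
The size of the dual field will be prescribed by a function
\begin{equation}\label{g}
g=\rho^{-1}+\sum_{j=1}^\infty c_j\rho^{-a_j},\qquad c_j\ge0,\quad\sum_jc_j<\infty,\quad1\le a_j\le k .
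\end{equation}
Note that $g\ge\rho^{-1}>1$ on $\Omega$.

\begin{proposition}\label{P2}
There are $\tau\in(0,\frac12)$ and $C$, depending only on $k$, with the following property. For every $\varepsilon$ and $g$ as above, \eqref{max} has an analytic solution $u$ on $\Omega\times(-\tau,\tau)$ such that
\begin{equation}\label{est}
\frac1{2g^2}\le1-|Du|^2\le\frac2{g^2},\qquad u_z\ge\frac14,\qquad|D_xu|\le\frac{C}{\rho g^2},\qquad|u|\le C .
\end{equation}
\end{proposition}

\begin{proof}
We use the Cauchy data
\begin{equation}\label{data}
u(x,0)=0,\qquad u_z(x,0)=1-\frac1{2g(x)^2}.
\end{equation}

Step 1. The data are uniformly analytic at the scale $\rho$. Fix $x_0\in\Omega$ and put $\rho_0=\rho(x_0)$. For $y\in\mathbb C^k$ with $|y|\le c<1$,
\[
\sum_{i=1}^k(x_0+\rho_0y)_i^2+\varepsilon^2=\rho_0^2(1+\zeta),\qquad|\zeta|\le3c .
\]
Choose $c=c(k)<\frac16$ so that $|(1+\zeta)^{-a/2}-1|\le\frac12$ whenever $|\zeta|\le3c$ and $1\le a\le k$. All terms in \eqref{g} are nonnegative at $x_0$. Hence $g(x_0+\rho_0y)$ is holomorphic in $|y|<c$, and it differs from $g(x_0)$ there by at most $g(x_0)/2$. The function
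\[
\varphi(y)=\frac{g(x_0)^2}{g(x_0+\rho_0y)^2}
\]
is therefore holomorphic in $|y|<c$, with $|\varphi|\le4$ and $\varphi(0)=1$.

Step 2. We rescale $x$, but not $z$. Set
\[
p=g(x_0)^{-2},\qquad w=p/\rho_0^2,\qquad u(x_0+\rho_0y,z)=z-p\,U(y,z).
\]
Because $g\ge\rho^{-1}>1$, both $p$ and $w$ lie in $(0,1]$. With $U_i=\partial U/\partial y_i$ we have
\[
u_{x_i}=-\frac p{\rho_0}U_i,\qquad u_{x_ix_j}=-wU_{ij},\qquad u_z=1-pU_z,
\]
and
\begin{equation}\label{E}
1-|Du|^2=pE,\qquad E=2U_z-pU_z^2-w|D_yU|^2 .
\end{equation}
Divide \eqref{max} by $p$ and use $pE+(1-pU_z)^2=1-pw|D_yU|^2$. The problem \eqref{max}, \eqref{data} becomes
\begin{equation}\label{CK}
\left\{
\begin{aligned}
&(1-pw|D_yU|^2)\,U_{zz}\\
&\qquad=w\Big[-E\,\Delta_yU+2(1-pU_z)\sum_iU_iU_{iz}-w\sum_{i,j}U_iU_jU_{ij}\Big],\\
&U(y,0)=0,\qquad U_z(y,0)=\tfrac12\varphi(y).
\end{aligned}\right.
\end{equation}
For complex arguments, $|D_yU|^2$ stands for $\sum_iU_i^2$. The point is that no negative power of $p$, $w$ or $\rho_0$ appears in \eqref{CK}.

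The function $V=U-\frac12z\varphi$ has zero Cauchy data and solves an equation
\[
V_{zz}=\mathcal H(y,z,D_yV,V_z,D_y^2V,D_yV_z).
\]
By Step 1 and Cauchy's estimates for $\varphi$, the function $\mathcal H$ is holomorphic and bounded on a polydisc about the origin, with radius and bound depending only on $k$. The majorant in the Cauchy--Kowalevskaya theorem depends only on this radius and this bound. So there are $\tau_1\in(0,c)$ and $C_1$, depending only on $k$, such that \eqref{CK} has a real analytic solution on $\{|y|<\tau_1,\ |z|<\tau_1\}$ with $\|U\|_{C^2}\le C_1$.

At $(y,z)=(0,0)$ we have $E=1-p/4\in[\frac34,1]$ and $1-pU_z\ge\frac12$. Choose $\tau=\tau(k)\le\tau_1$ so that
\[
\tfrac12\le E\le2,\qquad1-pU_z\ge\tfrac14\qquad\text{for }y=0,\ |z|<\tau .
\]
With \eqref{E} and the bound on $U$, this gives \eqref{est} on $\{x_0\}\times(-\tau,\tau)$.

Step 3. Each $x_0\in\Omega$ now provides a solution of \eqref{max}, \eqref{data} on the cylinder $B_{\tau_1\rho_0}(x_0)\times(-\tau,\tau)$. If two of these cylinders meet, their intersection is connected and meets $\{z=0\}$. The coefficient of $u_{zz}$ in \eqref{max} is $1-|D_xu|^2$, which equals $1$ on $\{z=0\}$. So the two solutions have the same Taylor series there, and they agree on the intersection. The local solutions thus define $u$ on $\Omega\times(-\tau,\tau)$, and \eqref{est} holds because $x_0$ was arbitrary.
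\end{proof}

\section{Dualize to singular solutions: proof of Theorem \ref{T2}}

Step 1. Let $u$ be given by Proposition \ref{P2}. With the Hodge star of $\mathbb R^{k+1}$, set
\begin{equation}\label{F}
B=(B_x,B_z)=\frac{Du}{\sqrt{1-|Du|^2}},\qquad F=\frac{*\,du}{\sqrt{1-|Du|^2}} .
\end{equation}
Equation \eqref{max} says that $\dv B=0$, that is, $dF=0$. Also $F/\sqrt{1+|F|^2}=*du$, so the second equation in \eqref{plus} reads $d(du)=0$. Thus the $k$-form $F$ solves \eqref{plus} on $\Omega\times(-\tau,\tau)$. From \eqref{est} and $\rho g\ge1$ we get
\begin{equation}\label{size}
\frac g6\le|F|=|B|\le2g,\qquad|B_x|\le C .
\end{equation}

We extend $F$ to $\mathbb R^n=\mathbb R^{k+1}\times\mathbb R^{n-k-1}$ by pulling it back under the projection. By \eqref{codiff} it is still a solution. Equation \eqref{plus} is also preserved when the coefficients of $F$ are composed with a dilation. It is therefore enough to work in $B_\tau\subset\mathbb R^n$ in place of $B_1$, both here and in Section 5.

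Step 2. Take $\varepsilon=0$ and suppose that $g$ is integrable on $\{|x|<\frac12\}$. Then $F\in L^1$ by \eqref{size}. We check that $F$ is a weak solution across $\Pi=\{x=0\}$. It suffices to do this in $\mathbb R^{k+1}$.

Let $\chi_\delta(x)$ be a smooth cutoff which vanishes for $|x|\le\delta$, equals $1$ for $|x|\ge2\delta$, and satisfies $0\le\chi_\delta\le1$ and $|D\chi_\delta|\le C/\delta$. Only the bounded components of $B$ are paired with $D\chi_\delta$. For any test function $\phi$,
\[
\int\chi_\delta\,B\cdot D\phi=-\int\phi\,B_x\cdot D_x\chi_\delta=O(\delta^{k-1}).
\]
Since $k\ge2$, letting $\delta\to0$ gives $dF=0$ in distributions. As $u$ and $Du$ are bounded, the same cutoff shows that the pointwise differential $du$ is the distributional one. Hence $d(du)=0$ in distributions, which is the second equation in \eqref{plus}.

For $1\le a<k$, the choice $g=|x|^{-1}+|x|^{-a}$ now proves the last assertion of the theorem.

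Step 3. Given $\Phi$, choose radii $r_j\in(0,\frac12)$ decreasing to $0$ such that
\[
\Phi(t)\ge4^jt\qquad\text{for }t\ge r_j^{-1/2}.
\]
Then choose $\delta_j\in(0,1]$ with $r_j^{\delta_j}\ge\frac12$, and let
\[
g=|x|^{-1}+\sum_{j=1}^\infty2^{-j}\delta_j\,|x|^{\delta_j-k}.
\]
This function has the form \eqref{g}. If $\sigma$ is the area of $S^{k-1}$, the integral of the $j$th summand over $\{|x|<s\}$ is $\sigma2^{-j}s^{\delta_j}$. So $g$ is integrable and Step 2 applies, while
\begin{equation}\label{mass}
\int_{|x|<r_j}g\,dx\ge\sigma\,2^{-j-1}.
\end{equation}

Fix $\eta>0$ and $r\in(0,\tau]$. For large $j$, the ball $B_r\subset\mathbb R^k\times\mathbb R^{n-k}$ contains the set $Q_j=\{|x|<r_j\}\times B^{n-k}_{r/2}$, and on $Q_j\setminus\Pi$ we have
\[
\eta|F|\ge\frac{\eta}{6r_j}\ge r_j^{-1/2}.
\]
By \eqref{size} and \eqref{mass},
\[
\int_{B_r}\Phi(\eta|F|)\ge4^j\eta\int_{Q_j}|F|\ge c(n,k,r)\,\eta\,2^j .
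\]
Letting $j\to\infty$ completes the proof of Theorem \ref{T2}.

\section{Bounded potentials: proof of Theorem \ref{T3}}

Take $0<\varepsilon\le\frac12$ and $g=\rho^{-1}$. Now $\Omega$ is the whole ball $\{|x|<\frac12\}$, so \eqref{F} defines an analytic solution $F^\varepsilon$ on a cylinder that does not depend on $\varepsilon$. By \eqref{size},
\[
|F^\varepsilon(0)|\ge\frac1{6\varepsilon},\qquad|F^\varepsilon|\le\frac2{|x|}.
\]
Since $k\ge2$, the $L^1$ norms are uniformly bounded.

It remains to find bounded potentials. Split $F^\varepsilon=F'+F''$, where $F'$ is a multiple of $dx_1\wedge\dots\wedge dx_k$, and each term of $F''$ contains $dz$ and $k-1$ of the $dx_i$. Then $|F'|=|B_z|\le2/|x|$ and $|F''|=|B_x|\le C$. With $X=\sum_ix_i\partial_{x_i}$ and $h_t(x,z)=(tx,z)$, define the smooth $(k-1)$-form
\[
\omega^\varepsilon=\int_0^1h_t^*(\iota_XF^\varepsilon)\,\frac{dt}t .
\]
The homotopy formula gives $d\omega^\varepsilon=F^\varepsilon-h_0^*F^\varepsilon$. Every term of $F^\varepsilon$ contains some $dx_i$, because $k\ge2$. So $h_0^*F^\varepsilon=0$ and $d\omega^\varepsilon=F^\varepsilon$. For $x\ne0$,
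\[
|h_t^*\iota_XF'|\le t^{k-1}\cdot t|x|\cdot\frac2{t|x|}=2t^{k-1},\qquad
|h_t^*\iota_XF''|\le t^{k-2}\cdot t|x|\cdot C\le Ct^{k-1}.
\]
Hence $|\omega^\varepsilon|\le(2+C)\int_0^1t^{k-2}\,dt$, uniformly in $\varepsilon$. Extending to $\mathbb R^n$ and dilating $B_\tau$ to $B_1$, as in Step 1 of Section 4, changes these bounds only by factors depending on $n$ and $k$. This proves Theorem \ref{T3}.

\end{document}
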